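\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\huno}{{\mathcal H}^{1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Km}{{\mathcal K}_m(\overline\Om)}
\newcommand{\Kp}{{\mathcal K}'_m(\overline\Om)}

\title[A short existence proof for crack growth]
{A short existence proof for quasi-static\\
crack growth by local minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the existence theorem of
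Dal Maso and Toader for the growth of planar brittle fractures by local
minimization, including the conditions at the jump times. With dyadic
time steps, one integration in time shows that the increments of the
discrete displacements are small on long blocks of steps near almost
every instant. The properties of the evolution then follow from the
discrete energy estimate and a single result on limits of unilateral
minimizers. The approximation lemmas for cracks and displacements,
which the original proof takes from other papers, are proved directly.
\end{abstract}
\maketitle

\section{INTRODUCTION}

This paper contains a simplified proof of the existence theorem of Dal
Maso and Toader \cite[Theorem~3.3]{DT2} for quasi-static crack growth
driven by local minimization. The setting is the antiplane shear of a
body whose cross section is a bounded Lipschitz domain $\Om\subset\R^2$.
A crack is a compact set $K\subset\overline\Om$ with at most $m$
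connected components, a displacement is a function
$u\in H^1(\Om\setminus K)$, and their energy is
\begin{equation}\label{energy}
E(u,K):=\int_{\Om\setminus K}|\nabla u|^2\,dx+\huno(K)\,,
\end{equation}
where $\huno$ denotes one-dimensional Hausdorff measure. The body is
loaded by a displacement $g(t)$, $0\le t\le T$, imposed on a part
$\partial_D\Om$ of the boundary.

For a time step $\delta>0$, the state $(u_i,K_i)$ at time $i\delta$ is
obtained by minimizing
\begin{equation}\label{scheme}
E(u,K)+\lambda\,\|u-u_{i-1}\|^2_{L^2(\Om)}
\end{equation}
under the constraints $K\supset K_{i-1}$ and $u=g(i\delta)$ on
$\partial_D\Om\setminus K$. For $\lambda=0$ this is the scheme of
Francfort and Marigo \cite{FM}, analysed in \cite{DT1} and, in a weak
formulation with no bound on the number of components, in \cite{FL}. For
$\lambda>0$ the theorem of \cite{DT2} provides a continuous-time
evolution which satisfies a penalized minimality condition and an energy
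inequality, and whose jumps can be reproduced by the scheme
(Theorem~\ref{main} below). We know of no other proof of it. The later
model of \cite{DRST} penalizes the increments of the crack instead, and
leads to a different notion of evolution.

The proof in \cite{DT2} imports four substantial results. The first is
the Mosco convergence of Sobolev spaces on cracked domains
\cite{BV1,BV2,Ch}. The other three come from \cite{DT1}: the continuity
of the elastic minimizers with respect to the crack, proved with harmonic
conjugates and capacity; an approximation lemma for cracks; and a Helly
theorem for sets. The increments $u_i-u_{i-1}$ are then controlled at the
continuity times of the limit crack by a pigeonhole argument, a
continuity theorem for the penalized problem, and a second use of the
energy estimate. Minimality and the energy inequality are proved at
these times, and extended to the others by a further limit. We keep the
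scheme and its energy estimate, and simplify the rest in three ways.

First, the energy estimate bounds $\sum_i\|u_i-u_{i-1}\|^2$. If
$\delta=2^{-n}T$, the part of this sum coming from the $n$ steps before
the instant $\tau$ has integral $O(n2^{-n})$ with respect to $\tau$, so
it tends to zero for a.e.\ $\tau$ (Lemma~\ref{good}). No information on
the limit problem is needed for this. Every $t$ is then approached, from
the left and from the right, by blocks of steps with small increments
(Lemma~\ref{blocks}), and jump times are treated together with
continuity times.

Second, we use no continuity theorem for boundary value problems. One
passage to the limit in the discrete minimality condition gives
inequality (\ref{key}). The strong convergence of the gradients, the
equilibrium equation, and the minimality of the limit are read off from
it (Theorem~\ref{closure}). Arguing through the stability of unilateral
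minimality is familiar when $\lambda=0$; see \cite{FL} and \cite{EP}.

Third, the competitors needed for this limit have short direct
constructions. For cracks (Lemma~\ref{cracks}, a version of
\cite[Lemma~3.5]{DT1}) we add finitely many arcs, instead of analysing
all components of the new part of the crack; the final joining by short
paths is taken from \cite{DT1}. For displacements (Lemmas~\ref{disc}
and~\ref{displ}) we compose smooth functions with Riemann maps. These two
statements are known: see \cite{CD,BV1} for the Neumann condition, and
\cite{Ch} and \cite[Theorem~6.3]{DEP} for the passage to mixed
conditions. The idea of using conformal maps for this purpose is due to
Bucur and Varchon \cite{BV1}.

Apart from textbook facts on Sobolev spaces and holomorphic functions,
the only results used without proof are the classical ones collected in
Theorem~\ref{classical}.

\section{NOTATION AND PRELIMINARY RESULTS}

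We fix $\lambda>0$, an integer $m\ge1$, and a bounded connected open set
$\Om\subset\R^2$ with Lipschitz boundary. The word component always
means connected component. The boundary is partitioned into two sets
$\partial_D\Om$ and $\partial_N\Om$, possibly empty, each with finitely
many components. These components are points, arcs, or closed curves, so
$\overline{\partial_N\Om}\setminus\partial_N\Om$ is finite.

We denote by $\Km$ the class of compact sets $K\subset\overline\Om$ with
at most $m$ components and $\huno(K)<\infty$, and by $\Kp$ the subclass
of sets with no isolated points. Convergence of compact sets refers to
the Hausdorff distance $d_H$; the empty set is at distance
${\rm diam}(\Om)$ from all other sets. For the following facts see
\cite[Chapter~3]{Fal} and, for the local form of Go\l\c{a}b's theorem in
(ii), \cite[Theorem~10.19]{MS} and \cite[Corollary~3.3]{DT1}.

\begin{theorem}\label{classical}
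{\rm(i)} Every sequence of compact subsets of $\overline\Om$ has a
convergent subsequence.

{\rm(ii)} If $K_n\to K$ and each $K_n$ has at most $m$ components, then
so has $K$, and $\huno(K\cap U)\le\liminf_n\huno(K_n\cap U)$ for every
open set $U\subset\R^2$.

{\rm(iii)} A compact connected set of finite $\huno$ measure is arcwise
connected.
\end{theorem}

If in (ii) we also have compact sets $H_n\to H$, then
\begin{equation}\label{golab}
\huno(K\setminus H)\le\liminf_{n\to\infty}\huno(K_n\setminus H_n)\,.
\end{equation}
To see this, take for $U$ the complement of the closed
$\e$-neighbourhood of $H$, and let $\e\to0$.

The symbols $(\cdot|\cdot)$ and $\|\cdot\|$ stand for the $L^2$ scalar
product and norm on $\Om$. Cracks are Lebesgue null, so for
$v\in H^1(\Om\setminus K)$ we regard $v$ and $\nabla v$ as $L^2$
functions on $\Om$, and likewise for other open sets in place of $\Om$.

Given a finite set $Z\subset\R^2$, the usual logarithmic cut-off gives
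smooth functions $\chi_k\colon\R^2\to[0,1]$ which vanish near $Z$, with
$\chi_k\to1$ a.e.\ and $\nabla\chi_k\to0$ in $L^2$. Thus, for every open
set $A$,
\begin{equation}\label{cutoff}
\chi_kv\to v\ \hbox{ in }H^1(A)\qquad\hbox{if }
v\in H^1(A)\cap L^\infty(A)\,.
\end{equation}
In particular, finite sets are removable for bounded $H^1$ functions.

\begin{definition}
For $K\in\Km$ and $\phi\in H^1(\Om)\cap L^\infty(\Om)$, let $\V(\phi,K)$
be the set of all $v\in H^1(\Om\setminus K)$ with the same trace as
$\phi$ on $\partial_D\Om\setminus K$. For $w\in L^2(\Om)$ we set
\begin{align}
\E(\phi,K)&:=\min_{v\in\V(\phi,K)}E(v,K)\,,\label{E}\\
\E_\lambda(\phi,K,w)&:=\min_{v\in\V(\phi,K)}
\big\{E(v,K)+\lambda\|v-w\|^2\big\}\,.\label{El}
\end{align}
A minimizer in (\ref{E}) is called an {\it equilibrium\/} for $(\phi,K)$.
\end{definition}

\begin{remark}\label{shift}
Problem (\ref{El}) is coercive and strictly convex, so it has exactly one
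solution. Truncating a minimizing sequence of (\ref{E}) we find an
equilibrium $u$ with $\|u\|_\infty\le\|\phi\|_\infty$. By strict
convexity in the gradient, two equilibria differ by a function
$c\in\V(0,K)$ with $\nabla c=0$. For every $H\in\Km$ containing $K$ and
every datum $\psi$, the map $v\mapsto v+c$ is a bijection of
$\V(\psi,H)$ which preserves $E(\cdot,H)$. Hence
$\E_\lambda(\psi,H,w+c)=\E_\lambda(\psi,H,w)$, and the two minimizers
differ by $c$.
\end{remark}

In the rest of this section $\phi_n,\phi\in H^1(\Om)\cap L^\infty(\Om)$
and $\phi_n\to\phi$ strongly in $H^1(\Om)$. Subsequences are not
relabelled.

\begin{lemma}\label{compact}
Let $K_n\to K$, with $K_n,K\in\Km$, and let $u_n\in\V(\phi_n,K_n)$ with
$\|u_n\|_\infty+\|\nabla u_n\|$ bounded. Then there is $u\in\V(\phi,K)$
such that, along a subsequence, $u_n\to u$ strongly and
$\nabla u_n\wto\nabla u$ weakly in $L^2$.
\end{lemma}

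\begin{proof}
We may assume that $u_n\wto u$ and $\nabla u_n\wto\Phi$ in $L^2$. Each
point of $\overline\Om\setminus K$ has an open neighbourhood $W$ such
that $W\cap\Om$ is Lipschitz and $W\cap K_n=\emptyset$ for large $n$.
Then $u_n\wto u$ in $H^1(W\cap\Om)$. It follows that $\Phi=\nabla u$ in
$\Om\setminus K$ and that the boundary condition passes to the limit. By
Rellich's theorem $u_n\to u$ in measure on $\Om$, hence in $L^2$ by the
uniform bound.
\end{proof}

We now approximate the competitors, beginning with the cracks.

\begin{lemma}\label{cracks}
Let $K_n,K,H\in\Km$, with $K_n\to K\subset H$. Along a subsequence there
are $H_n\in\Km$ such that $H_n\supset K_n$, $H_n\to H$, and
$\limsup_n\huno(H_n\setminus K_n)\le\huno(H\setminus K)$.
\end{lemma}

\begin{proof}
Fix $\e>0$ and a finite set $L\subset H$ with $d_H(L,H)<\e$. Suppose that
two components of $K\cup L$ lie in the same component of $H$. By
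Theorem~\ref{classical}(iii) there is an arc in $H$ from the first to the
second. Follow it from its last point in the first component until it
meets $K\cup L$ again, and add this subarc to $L$. The number of
components of $K\cup L$ decreases, and $L\cap K$ remains finite. After
finitely many such steps $K\cup L$ has at most $m$ components. The set
$L\subset H$ is now a finite union of points and arcs, and
$\huno(L)\le\huno(H\setminus K)$.

List the components of $K_n$ and those of $L$ as $C_n^1,\dots,C_n^p$.
Along a subsequence $p$ is constant and $C_n^j\to C^j$, where
$\bigcup_jC^j=K\cup L$. Whenever $C^j\cap C^k\ne\emptyset$, the sets
$C_n^j$ and $C_n^k$ contain points with a common limit. As $\Om$ is
Lipschitz, we can join these points by a path in $\overline\Om$ whose
length tends to zero. Let $H_n^\e$ be the union of $K_n$, $L$, and these
paths. Two sets $C^j$ in the same component of $K\cup L$ are linked by a
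chain of such intersections, so $H_n^\e$ has at most $m$ components.
Moreover
$$
H_n^\e\to K\cup L\,,\qquad d_H(K\cup L,H)<\e\,,\qquad
\limsup_{n\to\infty}\huno(H_n^\e\setminus K_n)\le\huno(H\setminus K)\,.
$$
We conclude by taking $\e=1/k$ and one sufficiently large $n$ for each
$k$.
\end{proof}

For the displacements we first work in a disc.

\begin{lemma}\label{disc}
Let $F_n,F\subset\overline\Om$ be compact Lebesgue null sets with
$F_n\to F$, and let $B$ be an open disc which contains no component of
any $F_n$. For every $v\in H^1(B\setminus F)$ there are
$v_n\in H^1(B\setminus F_n)$ such that $(v_n,\nabla v_n)\to(v,\nabla v)$
in $L^2(B;\R^3)$.
\end{lemma}

\begin{proof}
We must show that the distance of $v$ from $H^1(B\setminus F_n)$,
measured in $L^2(B;\R^3)$, tends to zero. The functions with this
property form a closed linear subspace of $H^1(B\setminus F)$. So we may
assume that $v$ is bounded and vanishes outside one component $U$ of
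$B\setminus F$. Since every subsequence satisfies the hypotheses, it is
enough to obtain the conclusion along a subsequence.

Identify $\R^2$ with ${\mathbb C}$, and let $\D$ be the unit disc. Fix
$a\in U$ and, for large $n$, let $U_n$ be the component of
$B\setminus F_n$ containing $a$. Every component of $F_n$ meets
${\mathbb C}\setminus B$, so the complement of $B\setminus F_n$ is
connected and $U_n$ is simply connected. Let $f_n\colon U_n\to\D$ be a
conformal bijection with $f_n(a)=0$, let $h_n$ be its inverse, and set
$f_n:=0$ on the other components of $B\setminus F_n$. By Montel's theorem
we may assume that $f_n\to f$ in $B\setminus F$ and $h_n\to h$ in $\D$,
locally uniformly.

The classical kernel argument of Carath\'eodory shows that $f$ maps $U$
conformally onto $\D$. Indeed, $f(U)\subset\D$ by the maximum principle.
Each point of $U$ lies in $U_n$ for large $n$, so $h\circ f$ is the
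identity on $U$, and $h$ is not constant. Every $x\notin B\setminus F$ is
a limit of points $x_n\notin B\setminus F_n$. Since $h_n-x_n$ has no
zeros, neither has $h-x$, by Hurwitz's theorem. Thus $h(\D)$ is a
connected subset of $B\setminus F$ containing $a$. Hence
$h(\D)\subset U$, and $f\circ h$ is the identity on $\D$.

Computing the area of $\D$ we now get
$$
\int_B|f_n'|^2\,dx=\pi=\int_U|f'|^2\,dx\,.
$$
As $f_n'\to f'$ a.e.\ in $B$, Fatou's lemma gives $f'=0$ outside $U$. So
$f$ takes constant values $c_1,c_2,\dots$ on the other components of
$B\setminus F$. Moreover $f_n'\to f'$ strongly in $L^2(B)$, because the
norms are equal. By the chain rule, for every $P\in C_c^\infty(\R^2)$ the
functions $P\circ f_n\in H^1(B\setminus F_n)$ converge to $P\circ f$ in
$L^2(B)$, together with their gradients.

It remains to approximate $v$ by functions of the form $P\circ f$. The
Dirichlet integral is conformally invariant, so
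$w:=v\circ h\in H^1(\D)\cap L^\infty(\D)$. Extend $w$ to a bounded
function in $H^1(\R^2)$ with compact support, apply (\ref{cutoff}) with
$Z=\{c_j:j\le k\}$, and mollify. This gives uniformly bounded
$P_k\in C_c^\infty(\R^2)$ such that $P_k(c_j)=0$ for $j\le k$, and
$P_k\to w$ in $H^1(\D)$ and a.e.\ in $\D$. Then $P_k\circ f\to v$ in
$L^2(B)$ by dominated convergence, and
\[
\int_B|\nabla(P_k\circ f)-\nabla v|^2\,dx
=\int_\D|\nabla P_k-\nabla w|^2\,dx\to0\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{displ}
Let $H_n\to H$, with $H_n,H\in\Km$, and let $v\in\V(\phi,H)$. Along a
subsequence there are $v_n\in\V(\phi_n,H_n)$ such that $v_n\to v$ and
$\nabla v_n\to\nabla v$ strongly in $L^2$.
\end{lemma}

\begin{proof}
Subtracting the boundary data, we assume $\phi_n=\phi=0$. The sets
$F_n:=H_n\cup\overline{\partial_N\Om}$ converge to
$F:=H\cup\overline{\partial_N\Om}$. Along a subsequence they have a fixed
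number of components, each of which converges. Form a finite set $Z$ by
choosing one point in each of the limits. A disc whose closure misses $Z$
contains no component of $F_n$ for large $n$.

By truncation and (\ref{cutoff}) it suffices to treat functions $v$
which vanish near $Z$. Extended by zero outside $\Om$, such a function
belongs to $H^1(\R^2\setminus F)$, because its trace on
$\partial\Om\setminus F$ is zero. Cover its support by finitely many
discs $B_j$ whose closures miss $Z$, and take $\eta_j\in C_c^\infty(B_j)$
with $\sum_j\eta_j=1$ on the support. Let $v_n^j$ be the approximations
of $v$ in $B_j$ given by Lemma~\ref{disc}. Then
$z_n:=\sum_j\eta_jv_n^j\in H^1(\R^2\setminus F_n)$ and
$(z_n,\nabla z_n)\to(v,\nabla v)$ in $L^2(\R^2;\R^3)$.

In particular $z_n\to0$ in $H^1(\R^2\setminus\overline\Om)$. Since
$\partial\Om$ is Lipschitz, an extension operator provides
$y_n\in H^1(\R^2)$ with $y_n=z_n$ outside $\overline\Om$ and $y_n\to0$ in
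$H^1(\R^2)$. The function $v_n:=z_n-y_n\in H^1(\R^2\setminus F_n)$
vanishes outside $\overline\Om$. So its trace is zero on
$\partial\Om\setminus F_n$, which differs from
$\partial_D\Om\setminus H_n$ by a finite set. The restrictions of $v_n$
to $\Om$ have the required properties.
\end{proof}

The three preceding lemmas are used only through the next result.

\begin{theorem}\label{closure}
Let $K_n$, $K$, and $u_n$ be as in Lemma~\ref{compact}, and let
$w_n\in L^2(\Om)$ with $\|u_n-w_n\|\to0$. Assume that
\begin{equation}\label{minn}
E(u_n,K_n)\le E(v,H)+\lambda\|v-w_n\|^2
\end{equation}
whenever $K_n\subset H\in\Km$ and $v\in\V(\phi_n,H)$. Then, for every
equilibrium $u$ for $(\phi,K)$, we have $\nabla u_n\to\nabla u$ strongly
in $L^2$ and
\begin{equation}\label{stable}
\E_\lambda(\phi,K,u)\le\E_\lambda(\phi,H,u)
\qquad\hbox{whenever }K\subset H\in\Km\,.
\end{equation}
\end{theorem}

\begin{proof}
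By Lemma~\ref{compact}, any subsequence has a further subsequence along
which $u_n$ and $w_n$ converge in $L^2$ to some $u^*\in\V(\phi,K)$,
$\nabla u_n\wto\nabla u^*$, and $\|\nabla u_n\|^2$ has a limit $\ell$.
Let $K\subset H\in\Km$ and $v\in\V(\phi,H)$. Test (\ref{minn}) with the
pairs $(v_n,H_n)$ given by Lemmas~\ref{cracks} and~\ref{displ}, and
subtract $\huno(K_n)$. In the limit we obtain
\begin{equation}\label{key}
\|\nabla u^*\|^2\le\ell\le
\|\nabla v\|^2+\huno(H\setminus K)+\lambda\|v-u^*\|^2\,.
\end{equation}
The choice $H=K$, $v=u^*$ gives $\ell=\|\nabla u^*\|^2$, so the gradients
converge strongly. The choice $H=K$, $v=u^*\pm\e z$, with $z\in\V(0,K)$
and $\e\to0$, gives $(\nabla u^*|\nabla z)=0$. Hence $u^*$ is an
equilibrium and $\nabla u^*=\nabla u$. As this limit does not depend on
the subsequence, the whole sequence $\nabla u_n$ converges. Finally,
adding $\huno(K)$ to (\ref{key}) and minimizing over $v$, we get
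$$
\E_\lambda(\phi,K,u^*)\le E(u^*,K)\le\E_\lambda(\phi,H,u^*)\,,
$$
which gives (\ref{stable}) by Remark~\ref{shift}.
\end{proof}

\section{THE QUASI-STATIC EVOLUTION}

This section recalls the definitions and the theorem of \cite{DT2}. Let
$T>0$ and
\begin{equation}\label{g}
g\in AC([0,T];H^1(\Om))\cap L^\infty([0,T];L^\infty(\Om))\,,
\end{equation}
with time derivative $\dot g\in L^1([0,T];H^1(\Om))$. For an increasing
family of compact sets $K(t)\subset\overline\Om$ we put
$$
K(t-):=\overline{\textstyle\bigcup_{s<t}K(s)}\quad(0<t\le T)\,,\qquad
K(t+):={\textstyle\bigcap_{s>t}K(s)}\quad(0\le t<T)\,.
$$
By compactness, these are the one-sided limits of $K(s)$ for $d_H$.

A {\it discrete evolution with step\/} $\delta>0$ is a family of pairs
$(v_i,H_i)$, $0\le i\le T/\delta$, with the following property. For
$i\ge1$ the set $H_i$ minimizes $\E_\lambda(g(i\delta),\cdot,v_{i-1})$
among the sets in $\Kp$ containing $H_{i-1}$, and $v_i$ is the minimizer
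in the definition of $\E_\lambda(g(i\delta),H_i,v_{i-1})$.

The next two definitions describe the states that the scheme can reach in
vanishing time. We write $(v_n,H_n)\to(v,H)$ when $H_n\to H$ and
$\nabla v_n\to\nabla v$ strongly in $L^2$.

\begin{definition}\label{R0}
Let $K\in\Kp$ and $u\in\V(g(0),K)$. A pair $(v,H)$, with $H\in\Km$ and
$v\in\V(g(0),H)$, belongs to $\RR^0(u,K)$ if there are discrete
evolutions $(v_i^n,H_i^n)$ with steps $\delta_n\to0$, and integers
$l_n\to\infty$ with $l_n\delta_n\to0$, such that $(v_0^n,H_0^n)=(u,K)$
for all $n$ and $(v_{l_n}^n,H_{l_n}^n)\to(v,H)$.
\end{definition}

\begin{definition}\label{Rt}
Let $0<t<T$, $K\in\Km$, and $u\in\V(g(t),K)$. A pair $(v,H)$, with
$H\in\Km$ and $v\in\V(g(t),H)$, belongs to $\RR^t(u,K)$ if there are
discrete evolutions $(v_i^n,H_i^n)$ with steps $\delta_n\to0$, and
integers $h_n,k_n,l_n\to\infty$, such that
\begin{itemize}
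\item[(i)] $h_n\delta_n\to t-$, $k_n\delta_n\to t-$, $l_n\delta_n\to t+$,
$k_n-h_n\to\infty$, and $l_n-k_n\to\infty$;
\item[(ii)] $(v_{\sigma_n}^n,H_{\sigma_n}^n)\to(u,K)$ for all integers
$\sigma_n$ with $h_n\le\sigma_n\le k_n$;
\item[(iii)] $(v_{l_n}^n,H_{l_n}^n)\to(v,H)$.
\end{itemize}
\end{definition}

In \cite{DT2} the second definition is written for $K\in\Kp$, but it is
applied there, as here, to the set $K(t-)\in\Km$. We can now state the
theorem.

\begin{theorem}[Dal Maso and Toader]\label{main}
Assume (\ref{g}) and let $K_0\in\Kp$. There is a function
$K\colon[0,T]\to\Km$ with the following properties, in which $u(t)$,
$u(t-)$, and $u(t+)$ are arbitrary equilibria for $(g(t),K(t))$,
$(g(t),K(t-))$, and $(g(t),K(t+))$:
\begin{itemize}
\item[\rm(a)] $K(0)=K_0$, and $K(s)\subset K(t)$ for $0\le s\le t\le T$;
\item[\rm(b)] if $0<t\le T$ and $K(t)\subset H\in\Km$, then
$$\E_\lambda(g(t),K(t),u(t))\le\E_\lambda(g(t),H,u(t))\,;$$
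\item[\rm(c)] if $0\le s\le t\le T$, then
$$\E(g(t),K(t))-\E(g(s),K(s))\le
2\int_s^t(\nabla u(\tau)|\nabla\dot g(\tau))\,d\tau\,;$$
\item[\rm(d)] $(u(0+),K(0+))\in\RR^0(u(0),K(0))$;
\item[\rm(e)] $(u(t+),K(t+))\in\RR^t(u(t-),K(t-))$ for $0<t<T$.
\end{itemize}
\end{theorem}

\section{PROOF OF THE EXISTENCE THEOREM}

Choose $M$ with $\|g(t)\|_\infty\le M$ for a.e.\ $t$. This bound holds
for every $t$, since $g$ is continuous in $L^2(\Om)$. Let $u_0$ be an
equilibrium for $(g(0),K_0)$ with $\|u_0\|_\infty\le M$. We set
$$
\delta_n:=2^{-n}T\,,\qquad g_i^n:=g(i\delta_n)\quad(0\le i\le2^n)\,.
$$
The first two lemmas follow \cite[Section~4]{DT2}.

\begin{lemma}\label{exist}
For every $n$ there is a discrete evolution $(u_i^n,K_i^n)$ with step
$\delta_n$, starting from $(u_0,K_0)$, such that $\|u_i^n\|_\infty\le M$
and
\begin{equation}\label{min}
E(u_i^n,K_i^n)+\lambda\|u_i^n-u_{i-1}^n\|^2\le
E(v,H)+\lambda\|v-u_{i-1}^n\|^2
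\end{equation}
whenever $i\ge1$, $K_{i-1}^n\subset H\in\Km$, and $v\in\V(g_i^n,H)$.
\end{lemma}

\begin{proof}
We argue by induction on $i$. Truncating $v$ at $\pm M$ preserves the
boundary condition and does not increase the right-hand side of
(\ref{min}). By Theorem~\ref{classical} and Lemma~\ref{compact}, this
expression therefore has a minimizer $(v,H)$ with $\|v\|_\infty\le M$.
The set $H$ has at most $m$ isolated points, and none of them lies in
$K_{i-1}^n\in\Kp$. Deleting them gives a set $K_i^n\in\Kp$. Since finite
sets are removable, $(v,K_i^n)$ is still a minimizer, and we put
$u_i^n:=v$.
\end{proof}

Let $u^n(\tau):=u_i^n$ for $i\delta_n\le\tau<(i+1)\delta_n$.

\begin{lemma}\label{estimate}
There are numbers $\rho_n\to0$ such that, for $0\le i\le j\le2^n$,
\begin{multline}\label{discr}
E(u_j^n,K_j^n)+\lambda\sum_{r=i+1}^j\|u_r^n-u_{r-1}^n\|^2\\
\le E(u_i^n,K_i^n)+2\int_{i\delta_n}^{j\delta_n}
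(\nabla u^n(\tau)|\nabla\dot g(\tau))\,d\tau+\rho_n\,.
\end{multline}
Moreover, for a constant $C$ independent of $n$ and $i$,
\begin{equation}\label{bounds}
\|\nabla u_i^n\|\le C\,,\qquad\huno(K_i^n)\le C\,,\qquad
\sum_{r=1}^{2^n}\|u_r^n-u_{r-1}^n\|^2\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_r^n:=g_r^n-g_{r-1}^n$. Test (\ref{min}) at step $r$ with
$(u_{r-1}^n+\gamma_r^n,K_{r-1}^n)$. The right-hand side is at most
$$
E(u_{r-1}^n,K_{r-1}^n)+2(\nabla u_{r-1}^n|\nabla\gamma_r^n)
+(1+\lambda)\|\gamma_r^n\|_{H^1(\Om)}^2\,.
$$
Summing over $r$ gives (\ref{discr}) with
$\rho_n:=(1+\lambda)\sum_{r=1}^{2^n}\|\gamma_r^n\|^2_{H^1(\Om)}$. This
tends to zero because $g$ is uniformly continuous and has bounded
variation. Testing (\ref{min}) with $(g_i^n,K_i^n)$ gives
$\|\nabla u_i^n\|^2\le\|\nabla g_i^n\|^2+4\lambda M^2|\Om|$, whence the
first bound in (\ref{bounds}). The other two follow from (\ref{discr})
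with $i=0$.
\end{proof}

Next we construct the crack and check condition (a).

\begin{lemma}\label{limit}
There are a subsequence of the integers $n$ and an increasing function
$K\colon[0,T]\to\Km$, with $K(0)=K_0$, $K(t-)=K(t)$, and $K(t+)\in\Km$,
such that for all but countably many $\tau\in(0,T)$
\begin{equation}\label{conv}
K^n_{i_n}\to K(\tau)\qquad\hbox{whenever }i_n\delta_n\to\tau\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $q,q'$ range over the countable set of all grid times $i\delta_n$. By
Theorem~\ref{classical}(i) and a diagonal argument, along a subsequence
$K^n_{q/\delta_n}$ has a limit $\hat K(q)$ for every $q$. These limits
increase with $q$, and $\hat K(0)=K_0$. Put $K(0):=K_0$ and
$K(t):=\overline{\bigcup_{q<t}\hat K(q)}$ for $t>0$. Then $K$ is
increasing and $K(t-)=K(t)$. The class $\{H\in\Km:\huno(H)\le C\}$ is
closed by Theorem~\ref{classical}(ii), so it contains $\hat K(q)$,
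$K(t)$, and $K(t+)$.

If $i_n\delta_n\to\tau$, every cluster point of $K^n_{i_n}$ lies between
$\hat K(q)$ and $\hat K(q')$ for all $q<\tau<q'$, hence between $K(\tau)$
and $K(\tau+)$. So (\ref{conv}) holds when these two sets coincide. When
they differ, some disc with rational centre and radius meets $K(\tau+)$
but not $K(\tau)$. By monotonicity, a given disc does this for at most
one $\tau$.
\end{proof}

From now on $n$ runs through this subsequence, and $\delta_n$ is still
$2^{-n}T$. For $\tau\in(0,T)$ we consider the block of indices
$$
I_n(\tau):=\{i\ge1:\ \tau-n\delta_n<i\delta_n\le\tau\}\,,
$$
which consists of $n$ consecutive integers as soon as
$n\delta_n\le\tau$. For these $n$ we set
$$
\omega_n(\tau):=\max_{i\in I_n(\tau)}
\big\{\|u_i^n-u_{i-1}^n\|+d_H(K_i^n,K(\tau))\big\}\,.
$$

\begin{lemma}\label{good}
The set $G:=\{\tau\in(0,T):\omega_n(\tau)\to0\}$ has full measure.
\end{lemma}

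\begin{proof}
A given index $i$ belongs to $I_n(\tau)$ only for $\tau$ in an interval
of length $n\delta_n$. By (\ref{bounds}),
$$
\int_0^T\sum_n\sum_{i\in I_n(\tau)}\|u_i^n-u_{i-1}^n\|^2\,d\tau
\le C\sum_nn\delta_n<\infty\,.
$$
So the inner sum tends to zero for a.e.\ $\tau$. The Hausdorff distances
tend to zero by (\ref{conv}), applied to an index of $I_n(\tau)$ at which
the distance is largest.
\end{proof}

Let $t\in[0,T]$ and $H\in\Km$. We say that a sequence of indices
$i_n\ge1$ {\it approaches\/} $(t,H)$ if
$$
i_n\delta_n\to t\,,\qquad K^n_{i_n}\to H\,,\qquad
\|u^n_{i_n}-u^n_{i_n-1}\|\to0\,.
$$
In this case Lemmas~\ref{exist} and~\ref{estimate} allow us to apply
Theorem~\ref{closure}, with $\phi_n=g^n_{i_n}$ and $w_n=u^n_{i_n-1}$. For
every equilibrium $u$ for $(g(t),H)$ it gives
\begin{gather}
(u^n_{i_n},K^n_{i_n})\to(u,H)\,,\label{A}\\
\E_\lambda(g(t),H,u)\le\E_\lambda(g(t),H',u)
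\qquad\hbox{whenever }H\subset H'\in\Km\,.\label{B}
\end{gather}
Such sequences exist on both sides of every instant.

\begin{lemma}\label{blocks}
{\rm(i)} If $0<t\le T$, there are integers $h_n\le k_n<t/\delta_n$, with
$k_n-h_n\to\infty$, such that every sequence of integers
$\sigma_n\in[h_n,k_n]$ approaches $(t,K(t))$.

{\rm(ii)} If $0\le t<T$, there is a sequence $l_n$ which approaches
$(t,K(t+))$ and satisfies $l_n-t/\delta_n\to\infty$.
\end{lemma}

\begin{proof}
Let $J:=(0,t)$ in case (i) and $J:=(t,T)$ in case (ii). Choose
$s_j\in G\cap J$ with $s_j\to t$. Then choose $n_1<n_2<\cdots$ such that
$\omega_n(s_j)<1/j$ and $s_j-n\delta_n\in J$ for $n\ge n_j$. Put
$\tau_n:=s_j$ for $n_j\le n<n_{j+1}$. We have $\tau_n\to t$ and
$\omega_n(\tau_n)\to0$, while $K(\tau_n)$ converges to $H:=K(t-)=K(t)$ in
case (i) and to $H:=K(t+)$ in case (ii). Hence every sequence
$\sigma_n\in I_n(\tau_n)$ approaches $(t,H)$. The block $I_n(\tau_n)$
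consists of $n$ consecutive integers $i$ with $i\delta_n\in J$. In case
(i) we take its extreme elements as $h_n$ and $k_n$, and in case (ii) its
largest element as $l_n$.
\end{proof}

The remaining conditions are now consequences of (\ref{A}), (\ref{B}),
and the discrete energy estimate.

\begin{proof}[Proof of Theorem~\ref{main}]
The function $K$ of Lemma~\ref{limit} satisfies (a). We denote by
$h_n(t)$, $k_n(t)$, and $l_n(t)$ the integers of Lemma~\ref{blocks}.

{\it Condition\/} (b) is (\ref{B}) for the sequence $k_n(t)$.

{\it Condition\/} (c). If $\tau\in G$, the largest element of $I_n(\tau)$
approaches $(\tau,K(\tau))$, so $\nabla u^n(\tau)\to\nabla u(\tau)$ in
$L^2$ by (\ref{A}). In particular $\tau\mapsto\nabla u(\tau)$ is
measurable. Let $0\le s<t\le T$. Put $j_n:=k_n(t)$, and put $i_n:=k_n(s)$
if $s>0$ and $i_n:=0$ if $s=0$. By (\ref{A}), or by the initial condition
when $s=0$,
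$$
(u^n_{i_n},K^n_{i_n})\to(u(s),K(s))\,,\qquad
(u^n_{j_n},K^n_{j_n})\to(u(t),K(t))\,.
$$
For large $n$ we have $i_n<j_n$, and (\ref{discr}) gives
$$
\|\nabla u^n_{j_n}\|^2-\|\nabla u^n_{i_n}\|^2
+\huno(K^n_{j_n}\setminus K^n_{i_n})
\le2\int_{i_n\delta_n}^{j_n\delta_n}
(\nabla u^n(\tau)|\nabla\dot g(\tau))\,d\tau+\rho_n\,.
$$
We obtain (c) by using (\ref{golab}) on the left and dominated
convergence on the right, where the integrand is bounded by
$C\|\nabla\dot g(\tau)\|$.

{\it Condition\/} (d). Let $c:=u(0)-u_0$. By Remark~\ref{shift} we have
$\nabla c=0$, and $(u_i^n+c,K_i^n)$ is a discrete evolution starting from
$(u(0),K_0)$. By Lemma~\ref{blocks}(ii) and (\ref{A}), these evolutions
and the integers $l_n(0)$ satisfy Definition~\ref{R0} with
$(v,H)=(u(0+),K(0+))$.

{\it Condition\/} (e). In Definition~\ref{Rt} we take the evolutions
$(u_i^n,K_i^n)$ and the integers $h_n(t)$, $k_n(t)$, $l_n(t)$, which tend
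to $\infty$ because $t>0$. Requirement (i) follows from
Lemma~\ref{blocks}. Requirements (ii) and (iii) are (\ref{A}), with
$H=K(t)=K(t-)$ and with $H=K(t+)$.
\end{proof}

\end{document}
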